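\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla_{\!M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}

\title[Sharp conditions on the weight in the least gradient problem]{Sharp conditions on the weight for Sobolev regularity \\ in the weighted least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J75, 49Q20, 53A10}
\keywords{Least gradient problem, Sobolev regularity, Weighted minimal graphs}

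\begin{document}

\begin{abstract}
We study the weighted least gradient problem in any dimension, on domains whose boundary is connected and has positive weighted mean curvature. We show that Sobolev regularity is governed by an upper bound $\Delta k\le V$ on the Laplacian of the weight. If $V$ is bounded, every datum in $W^{1,p}$ with $1\le p\le2$ has a unique solution, which lies in $W^{1,p}$. This extends a planar theorem of Dweik and G\'orny for $C^{1,1}$ weights with unique geodesics. For unbounded $V$, we find the growth rates of $\|V\|_{L^q}$ that put the solution in $W^{1,r}$ for all $r<p$, in $W^{1,r}$ for some $r>1$, or in $W^{1,1}$. Examples show that all four thresholds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a weighted version of the least gradient problem. In the classical version, one is given a bounded domain $\Omega\subset\R^n$ and a function $g$ on its boundary, and one looks for a solution of
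\begin{equation}\label{eq:lgp}
\inf\bigg\{\int_\Omega|Du|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=g\bigg\},
\end{equation}
with the boundary condition taken in the sense of traces. Sternberg, Williams and Ziemer \cite{SWZ} obtained a unique solution for continuous $g$ under a positivity condition on the mean curvature of $\partial\Omega$. For general $g\in L^1(\partial\Omega)$ there may be no solution, even in a disc \cite{ST}.

In the plane, rotating $Du$ by a right angle turns Problem \eqref{eq:lgp} into a minimal flow problem \cite{GRS}, and so into an optimal transport problem between two measures on $\partial\Omega$. Dweik and Santambrogio \cite{DS} estimated the transport density and deduced that, on a uniformly convex planar domain, $g\in W^{1,p}(\partial\Omega)$ implies $u\in W^{1,p}(\Omega)$ for $p\le2$. They also found a Lipschitz datum whose solution is not in $W^{1,p}(\Omega)$ for any $p>2$.

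Our subject is the weighted problem
\begin{equation}\label{eq:wlgp}\tag{wLGP}
\inf\bigg\{\int_\Omega k(x)|Du|\,:\,u\in BV(\Omega),\ u|_{\partial\Omega}=g\bigg\}.
\end{equation}
It arises in conductivity imaging \cite{MNT}, where $k$ is the magnitude of the current, $u$ is the voltage and $k/|\nabla u|$ is the conductivity. For continuous data, Jerrard, Moradifam and Nachman \cite{JMN} proved existence under a barrier condition, and uniqueness when $k\in C^{1,1}$ and $\partial\Omega$ is connected. They also gave $C^{1,\alpha}$ weights, for each $\alpha<1$, with infinitely many discontinuous solutions. Zuniga \cite{Zun} constructed continuous solutions in every dimension for $C^2$ weights.

The closest result to ours is due to Dweik and G\'orny \cite{DG}, who extended the transport method to Riemannian costs. They assume that $n=2$, that $k\in C^{1,1}$, that any two points of $\overline\Omega$ are joined by a unique geodesic, and that $\Omega$ is geodesically uniformly convex. Under these assumptions they prove that for $g\in W^{1,p}(\partial\Omega)$, $p\le2$, Problem \eqref{eq:wlgp} has a unique solution and that it belongs to $W^{1,p}(\Omega)$.

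Here we remove the restrictions on the dimension and on the geodesics, and we determine how far the assumption $k\in C^{1,1}$ can be weakened. Let $n\ge2$, and let $k$ be positive, Lipschitz, and of class $C^1$ near $\partial\Omega$. Let $\partial\Omega$ be connected and uniformly mean convex with respect to $k$ (Definition \ref{def:mc}). For a $C^2$ domain the latter means $kH_{\partial\Omega}+\partial_{\mathbf n}k>0$, but corners are allowed, and the domains of \cite{DG} are included. On the second derivatives of $k$ we impose only the one-sided bound
\begin{equation}\label{eq:V}
\Delta k\le V\ \text{ in }\mathcal D'(\Omega),\qquad V\ge0,\qquad \|V\|_{L^q(\Omega)}\le\Theta(q)\ \text{ for all }q\in[1,\infty),
\end{equation}
where $\Theta:[1,\infty)\to[1,\infty)$ is nondecreasing. Our main result (Theorems \ref{thm:W11}, \ref{thm:W1p} and \ref{thm:sharp}) is the following. Let $g\in W^{1,p}(\partial\Omega)$ with $1\le p\le2$. Under any of the conditions in the first column below, Problem \eqref{eq:wlgp} has a unique solution $u$, with the regularity in the second column. Under the condition in the third column, this regularity fails for some weight on the unit ball and some datum, in every dimension. In rows (I)--(III) we take $p>1$.
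\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
 & Assumption & Regularity & Fails if\\ \hline
(I) & $\Theta$ is bounded & $u\in W^{1,p}(\Omega)$ & $\Theta$ is unbounded\\
(II) & $\Theta(q)=o(q^2)$ & $u\in W^{1,r}(\Omega)$ for all $r<p$ & $\liminf_{q\to\infty}\Theta(q)/q^2>0$\\
(III) & $\Theta(q)=O(q^2)$ & $u\in W^{1,r}(\Omega)$ for some $r>1$ & $\Theta(q)/q^2\to\infty$\\
(IV) & $\int_1^\infty\Theta(q)^{-1/2}dq=\infty$ & $u\in W^{1,1}(\Omega)$ & $\int_1^\infty\Theta(q)^{-1/2}dq<\infty$
\end{tabular}
\end{center}
Rows (I) and (IV) are exact characterisations for every $\Theta$. Rows (II) and (III) are exact whenever $\Theta(q)/q^2$ has a limit in $[0,\infty]$. Row (I) contains the theorem of Dweik and G\'orny stated above, and it also covers semiconcave weights, which need not be $C^1$ in the interior. Rows (II) and (III) correspond to $e^{\lambda\sqrt V}\in L^1(\Omega)$ for all $\lambda>0$ and for some $\lambda>0$, respectively. We do not consider the further results of \cite{DG} for $p>2$ under additional assumptions on $g$, or for $p=1$ on domains that are only strictly geodesically convex.

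We do not use optimal transport. We approximate $u$ by tall weighted minimal graphs, as in the elliptic regularisation of Evans and Spruck \cite{ES}, and work on the graph with the equation for the vertical component of the normal, following Bombieri, De Giorgi and Miranda \cite{BDM}. Two observations drive the proof. First, the regularised conductivity satisfies an inequality on the graph in which $\Delta k$ is the only second derivative of $k$. This is analogous to the passage from Ricci to scalar curvature in the work of Schoen and Yau \cite{SY}. Second, when $\partial\Omega$ is connected, the calibration of the graph has a bounded primitive. This gives a Poincar\'e inequality, which takes the place of the uniqueness of geodesics. The use of the growth of $L^q$ norms is borrowed from Yudovich \cite{Yud}. Our counterexamples rest on the dead core phenomenon for semilinear equations \cite{Vaz}.

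Section \ref{sec:prel} contains the assumptions and an approximation lemma. In Section \ref{sec:graphs} we prove the geometric inequalities on weighted minimal graphs, and in Section \ref{sec:lp} we derive $L^p$ estimates on the gradient. These are applied to Problem \eqref{eq:wlgp} in Section \ref{sec:appl}. The counterexamples are in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain with connected boundary. The weight $k$ is positive and Lipschitz on $\overline\Omega$, and $\nabla k$ is uniformly continuous in a neighbourhood of $\partial\Omega$ in $\Omega$. Multiplying $k$ and $\Theta$ by a constant, we assume $k\ge1$. We write $h=\log k$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $\nabla_\tau$ denotes the tangential gradient on a boundary.

\subsection{Weighted least gradient problem}
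Fix $g\in L^1(\partial\Omega)$. For $v\in BV(\Omega)$, define a measure on $\overline\Omega$ and the relaxed energy by
\[
m_v=k|Dv|+k|v-g|\,\Hd^{n-1}|_{\partial\Omega},\qquad \mathcal F_k(v)=m_v(\overline\Omega).
\]
We use the standard relaxation formula (see for instance \cite{Maz}): if $G\in W^{1,1}(\Omega)$ has trace $g$, then
\begin{equation}\label{eq:relax}
\inf_{BV(\Omega)}\mathcal F_k=\inf\bigg\{\int_\Omega k|\nabla(G+\phi)|\,dx\,:\,\phi\in C_c^\infty(\Omega)\bigg\}.
\end{equation}
Thus the solutions of \eqref{eq:wlgp} are exactly the minimisers of $\mathcal F_k$ which have trace $g$.

\subsection{Uniformly mean convex domains}
The function $d$ is locally semiconcave in $\Omega$. Hence it is twice differentiable a.e., and the singular part of $D^2d$ is nonpositive.

\begin{definition}\label{def:mc}
We say that $\Omega$ is uniformly $k$-mean convex if there are $\delta_0,c_0,K_0>0$ such that
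\[
D^2d\le K_0I\quad\text{and}\quad\Delta d+\nabla h\cdot\nabla d\le-c_0\qquad\text{a.e. in }\Omega\cap\{d<\delta_0\}.
\]
\end{definition}

If $\partial\Omega$ is $C^2$, this is equivalent to $kH_{\partial\Omega}+\partial_{\mathbf n}k>0$ on $\partial\Omega$. Here $H_{\partial\Omega}$ is the sum of the principal curvatures and $\mathbf n$ is the outer normal.

\begin{remark}\rm
The geodesically uniformly convex domains of \cite{DG} satisfy Definition \ref{def:mc}. In that setting $n=2$, $k\in C^{1,1}$, and a geodesic of length $s$ between two boundary points has an initial direction whose inner normal component is at least $cs$. Let $x\in\Omega$ be close to $\partial\Omega$, let $y$ be a nearest boundary point, and let $\mathbf e=(x-y)/|x-y|$, which is the inner normal at $y$. In Euclidean arclength, geodesics solve $\gamma''=\nabla h-(\nabla h\cdot\gamma')\gamma'$. So Taylor's formula gives, for all $y'\in\partial\Omega$ within a fixed small distance of $y$,
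\[
(y'-y)\cdot\mathbf e\ge\tfrac{\varkappa}{2}|y'-y|^2,\qquad\varkappa=\nabla h(y)\cdot\mathbf e+c .
\]
Hence, near $y$, the domain lies on one side of a circle (or line) of signed curvature $\varkappa$ through $y$. The distance to this circle touches $d$ from above at $x$. If $d$ is twice differentiable at $x$, we get $D^2d(x)\le CI$ and $\Delta d(x)+\nabla h(x)\cdot\nabla d(x)\le-c+O(d(x))$.
\end{remark}

For $\xi\in\R^n$ with $|\xi|\le1$, we set
\[
\mathcal E_\xi[\rho]=\Delta\rho-D^2\rho(\xi,\xi)+2(\nabla h\cdot\xi)(\nabla\rho\cdot\xi)-\nabla h\cdot\nabla\rho .
\]
The next lemma reduces the problem to a smooth setting.

\begin{lemma}\label{lem:approx}
Suppose that $\Omega$ is uniformly $k$-mean convex and that \eqref{eq:V} holds. Then there are constants $a\in(0,1)$ and $K\ge1$, a connected Lipschitz open set $N\Subset\Omega$ and a function $\chi\in C_c^\infty(\Omega)$, depending only on $\Omega,\delta_0,c_0,K_0$ and an upper bound for $\|k\|_{W^{1,\infty}}$, with the following property. There are smooth domains $U_j\Subset\Omega$ exhausting $\Omega$ and functions $k_j,V_j,\rho_j\in C^\infty(\overline{U_j})$ such that $\sup_{U_j}|k_j-k|\to0$ and, for large $j$, the quadruple $(U,k,V,\rho)=(U_j,k_j,V_j,\rho_j)$ satisfies:
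\begin{itemize}
\item[(A1)] $1\le k\le K$, $|\nabla k|\le K$, $\Hd^{n-1}(\partial U)\le K$, and \eqref{eq:V} holds in $U$.
\item[(A2)] $\rho>0$ in $U$, $\rho=0$ on $\partial U$ and $|\nabla\rho|\le K$. On $\{\rho\le a\}$ we have $|\nabla\rho|\ge1/K$ and $\mathcal E_\xi[\rho]\le-1/K$ for all $|\xi|\le1$.
\item[(A3)] $N\Subset\{0<\rho<a/2\}$, $\chi\in C_c^\infty(U)$, $\chi=1$ on $\{\rho\ge a/2\}$, and $\operatorname{spt}\nabla\chi\subset N$.
\end{itemize}
Moreover, let $g\in W^{1,p}(\partial\Omega)$ with $1\le p<\infty$. Then there are $G_j\in C^\infty(\overline\Omega)$, converging in $W^{1,p}(\Omega)$ to a function $G$ with trace $g$, such that
\[
\limsup_{j\to\infty}\|\nabla_\tau G_j\|_{L^p(\partial U_j)}\le K\|\nabla_\tau g\|_{L^p(\partial\Omega)}.
\]
The functions $|\nabla_\tau G_j|$ are equi-integrable on $\partial U_j$, with a modulus depending only on $g$ and the quantities listed above.
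\end{lemma}

\begin{proof}
{\bf Step 1. A defining function.} At a.e.\ point of $\{d<\delta_0\}$ we have $|\nabla d|=1$ and $D^2d\,\nabla d=0$. Given $|\xi|\le1$, put $\omega=1-(\xi\cdot\nabla d)^2$. The component of $\xi$ orthogonal to $\nabla d$ has length at most $\sqrt\omega$. On $(\nabla d)^\perp$, the form $K_0I-D^2d$ is nonnegative and has trace $(n-1)K_0-\Delta d$. Hence $-D^2d(\xi,\xi)\le\omega((n-1)K_0-\Delta d)$, and so
\[
\mathcal E_\xi[d]\le(1-\omega)(\Delta d+\nabla h\cdot\nabla d)+C\sqrt\omega\le-\tfrac{c_0}2+\lambda\omega
\]
for a suitable constant $\lambda>0$. The function $\rho=1-e^{-\lambda d}$ therefore satisfies
\begin{equation}\label{eq:rho}
\mathcal E_\xi[\rho]=\lambda e^{-\lambda d}(\mathcal E_\xi[d]-\lambda\omega)\le-c<0
\end{equation}
a.e.\ in $\{d<\delta_0\}$. Since $I-\xi\otimes\xi\ge0$ and the singular part of $D^2\rho$ is nonpositive, $\mathcal E_\xi[\rho]\le-c$ also holds in the sense of distributions.

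{\bf Step 2. Smoothing.} Patch together transversal directions from the Lipschitz charts of $\partial\Omega$. After decreasing $\delta_0$, this gives a smooth vector field $X$ along which the derivative of the signed distance is at least a positive constant, a.e.\ within distance $2\delta_0$ of $\partial\Omega$. Mollifications of $d$ and $\rho$ inherit such a lower bound. Fix a level set $\Gamma$ of one such mollification, close to $\{d=\delta_0/2\}$. The flow of $X$ defines a smooth projection $\pi$ from a neighbourhood of $\overline\Omega\cap\{d\le\delta_0\}$ onto $\Gamma$. In flow coordinates, the level sets $\overline\Omega\cap\{d=t\}$, $0\le t\le\delta_0$, are Lipschitz graphs over $\Gamma$. In particular, $\Gamma$ is connected.

Choose $a$ with $\{\rho\le2a\}\subset\{d<\delta_0/2\}$, and let $N=\{a/8<\rho<a/4\}$. Let $\chi$ equal $0$ near $\{\rho\le a/8\}$ and $1$ near $\{\rho\ge a/4\}$. With mollifiers $\phi_j$ of radius $j^{-2}$, put
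\[
k_j=k*\phi_j,\quad V_j=V*\phi_j,\quad\rho_j=\rho*\phi_j-1/j,\quad U_j=\Omega\cap\{d>j^{-2},\ \rho_j>0\}.
\]
The operator $\mathcal E_\xi$ is linear, its second order coefficients are constant, and $\nabla h$ is uniformly continuous near $\partial\Omega$. So \eqref{eq:rho} persists for $\rho_j$ and $k_j$, with $c/2$ in place of $c$, when $j$ is large. The hypersurfaces $\partial U_j$ are smooth graphs over $\Gamma$ with uniformly bounded Lipschitz constants. Properties (A1)--(A3) follow.

{\bf Step 3. The data.} Write $g=\gamma\circ\pi$ with $\gamma\in W^{1,p}(\Gamma)$, and take smooth $\gamma_j\to\gamma$ in $W^{1,p}(\Gamma)$. Let $G_j$ and $G$ be $\gamma_j\circ\pi$ and $\gamma\circ\pi$, multiplied by a fixed cutoff which equals $1$ near $\partial\Omega$. For large $j$ we have $|\nabla_\tau G_j|\le C|\nabla\gamma_j|\circ\pi$ on $\partial U_j$, which gives the remaining claims.
\end{proof}

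\subsection{Three classical results}
We use the following facts.

{\it Bogovskii's theorem} \cite[Theorem III.3.1]{Gal}. Let $N\subset\R^n$ be a bounded connected Lipschitz open set and $1<q<\infty$. If $f\in L^q(N)$ has zero mean, there is $y\in W^{1,q}_0(N,\R^n)$ with $\dv y=f$ and $\|y\|_{W^{1,q}}\le C(N,q)\|f\|_{L^q}$.

{\it The Michael--Simon inequality} \cite{MS}. Let $M\subset\R^{n+1}$ be a compact smooth hypersurface with boundary, with mean curvature $H$. If $f\ge0$ is Lipschitz and vanishes on $\partial M$, then $\|f\|_{L^{n/(n-1)}(M)}\le C(n)\int_M(|\D f|+|H|f)\,d\Hd^n$.

{\it Stampacchia's lemma} \cite[Chapter II, Lemma B.1]{KS}. Let $y\ge0$ be nonincreasing on $[0,\infty)$ and let $\alpha'>\alpha>0$. If $(l'-l)\,y(l')^\alpha\le B\,y(l)^{\alpha'}$ for all $l'>l\ge0$, then $y(l)=0$ for $l>C(\alpha,\alpha')B\,y(0)^{\alpha'-\alpha}$.

\section{Weighted minimal graphs}\label{sec:graphs}

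In this section and the next, we fix a smooth quadruple $(U,k,V,\rho)$ satisfying (A1)--(A3), a number $\eps\in(0,1]$ and a function $G\in C^\infty(\overline U)$. We consider a solution $u\in C^\infty(\overline U)$ of
\begin{equation}\label{eq:reg}
\dv\Big(k\frac{\nabla u}{W}\Big)=0\ \text{ in }U,\qquad u=G\ \text{ on }\partial U,\qquad\text{where }W=\sqrt{\eps^2+|\nabla u|^2}.
\end{equation}
Its existence is proved in Proposition \ref{prop:exist}. The constants $c,C>0$ depend only on $n,K,a,N,\chi$ and $\operatorname{diam}\Omega$. They do not depend on $\eps$, $G$, $V$ or $\Theta$.

Let $M\subset\R^{n+1}$ be the graph of $u/\eps$ over $\overline U$. Functions of $x\in\R^n$ are regarded as functions on $\R^{n+1}$ which do not depend on $x_{n+1}$. The graph has unit normal $\nu=(-\nabla u,\eps)/W$ and shape operator $\mathbf A=\D\nu$. Equation \eqref{eq:reg} says that $H:=\operatorname{tr}\mathbf A=-\nabla h\cdot\nu$. We set
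\[
\sigma=\frac kW,\qquad w=-\log\sigma,\qquad Lf=k\dv_M(k^{-1}\D f),
\]
\[
\mu=k^{-1}\Hd^n|_M,\qquad\beta=k^{-1}|\D\rho|\,\Hd^{n-1}|_{\partial M}.
\]
The operator $L$ is symmetric with respect to $\mu$. On $\partial U$, put $W_\tau=(\eps^2+|\nabla_\tau G|^2)^{1/2}\le W$. The area element of $\partial M$ is $\eps^{-1}W_\tau\,d\Hd^{n-1}|_{\partial U}$, and $|\D\rho|=|\nabla\rho|W_\tau/W$ there. Projecting onto $\overline U$, we thus have
\begin{equation}\label{eq:measures}
\eps\,d\mu=e^w\,dx,\qquad\eps\,d\beta=\frac{|\nabla\rho|}{k}\,\frac{W_\tau^2}{W}\,d\Hd^{n-1}|_{\partial U}.
\end{equation}
Finally, for $t\in\mathbb Z$ we define the slab $S_t=M\cap\{t\le x_{n+1}<t+1\}$.

\begin{lemma}\label{lem:geom}
On $M$ we have
\begin{equation}\label{eq:key}
L\sigma\le V\sigma,\qquad Lw\ge|\D w|^2-V.
\end{equation}
Moreover, $L\rho\le-1/K$ on $\{\rho\le a\}$, $|H|+|Lx_{n+1}|\le C$, and $\mu(S_t)\le C$ for all $t$.
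\end{lemma}

\begin{proof}
We use the standard identities $\Delta_Mx=-H\nu$ and $\Delta_M\nu=\D H-|\mathbf A|^2\nu$. Let $\mathbf t=\D x_{n+1}=\mathbf e_{n+1}-\nu_{n+1}\nu$, so that $\D\nu_{n+1}=\mathbf A\mathbf t$. Since $h$ does not depend on $x_{n+1}$,
\[
\D H\cdot\mathbf t=-D^2h(\mathbf t,\nu)-\nabla h\cdot\mathbf A\mathbf t=\nu_{n+1}D^2h(\nu,\nu)-\D h\cdot\D\nu_{n+1}.
\]
Hence
\[
\Delta_M\nu_{n+1}+\D h\cdot\D\nu_{n+1}=\big(D^2h(\nu,\nu)-|\mathbf A|^2\big)\nu_{n+1}.
\]
We also have $\Delta_Mh=\Delta h-D^2h(\nu,\nu)+(\nabla h\cdot\nu)^2$. Since $\eps\sigma=k\nu_{n+1}$, we get $\eps k^{-1}\D\sigma=\D\nu_{n+1}+\nu_{n+1}\D h$. When we take the divergence, the terms $D^2h(\nu,\nu)$ cancel:
\[
L\sigma=\big(\Delta h+(\nabla h\cdot\nu)^2-|\mathbf A|^2\big)\sigma\le\frac{\Delta k}{k}\,\sigma\le V\sigma .
\]
As $Lw=|\D w|^2-L\sigma/\sigma$, this proves \eqref{eq:key}.

Next, $L=\Delta_M-\D h\cdot\D$ gives $L\rho=\mathcal E_\xi[\rho]$ with $\xi=(\nu_1,\dots,\nu_n)$, and also $|Lx_{n+1}|\le|H|+|\nabla h|\le2K$. Finally, testing \eqref{eq:reg} with $\min\{1,(u/\eps-t)^+\}$, we get
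\[
\frac1\eps\int_{\{t\le u/\eps<t+1\}}k\frac{|\nabla u|^2}{W}\,dx\le\int_{\partial U}k\,d\Hd^{n-1}\le C.
\]
Since $W\le\eps+|\nabla u|^2/W$, it follows that $\mu(S_t)\le C$.
\end{proof}

The next lemma is the only place where we use the connectedness of $N$, and hence of $\partial\Omega$.

\begin{lemma}\label{lem:two}
For every Lipschitz function $f\ge0$ on $M$,
\begin{align}
\frac1K\int_{\{\rho<a\}}f\,d\mu&\le\int f\,d\beta+\int_{\{\rho<a\}}\D f\cdot\D\rho\,d\mu,\label{eq:collar}\\
\int f\,d\mu&\le C\int_{\{\rho<a\}}f\,d\mu+C\int_{\{\rho\ge a/2\}}|\D f|\,d\mu.\label{eq:interior}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi(s)=\min\{1,(a-s)^+/\delta\}$ with $0<\delta<a$. The outer conormal derivative of $\rho$ on $\partial M$ is $-|\D\rho|$, so Green's formula gives
\[
-\int f\phi(\rho)L\rho\,d\mu=\int f\,d\beta+\int\phi(\rho)\D f\cdot\D\rho\,d\mu+\int f\phi'(\rho)|\D\rho|^2\,d\mu .
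\]
The last term is nonpositive. Letting $\delta\to0$, we get \eqref{eq:collar}.

For \eqref{eq:interior}, let $z=k\nabla u/W$. It is divergence free and $|z|\le K$. The function $\nabla\chi\cdot z=\dv(\chi z)$ is supported in $N$ and has zero mean. By Bogovskii's theorem it equals $\dv y$, where $\|y\|_{W^{1,2n}_0(N)}\le C$. Extend $y$ by zero and define
\[
Z=\big(y-\chi z,\ \chi k\eps/W\big):\R^n\to\R^{n+1}.
\]
This field is H\"older continuous, compactly supported in $U$, bounded by $C$ and divergence free. It equals $k\nu$ on $\{\rho\ge a/2\}$. Let $P$ be its Newtonian potential in $\R^n$. Then $P\in C^2$, $\Delta P=Z$, $\dv P=0$, and $|\nabla P|\le C$ on $U$.

For $1\le i,l\le n+1$, put $b_{il}=\partial_lP_i-\partial_iP_l$, and let $Y_l=\sum_i\nu_ib_{il}$ on $M$. Since $b$ is skew-symmetric and $\mathbf A$ is symmetric, $Y$ is tangent to $M$ and
\[
\dv_MY=\sum_{i,l}\nu_i\,\partial_lb_{il}=\nu\cdot Z=k\qquad\text{on }\{\rho\ge a/2\}.
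\]
Moreover, $|Y|\le C$. Hence, for $\tilde f=f\min\{1,(2\rho/a-1)^+\}$,
\[
\int_Mk\tilde f\,d\Hd^n=-\int_MY\cdot\D\tilde f\,d\Hd^n\le C\int_M|\D\tilde f|\,d\Hd^n,
\]
and \eqref{eq:interior} follows.
\end{proof}

The graph is very tall when $\eps$ is small, so we localise in the vertical direction. For $\kappa\in(0,1]$ and $t\in\mathbb Z$, let
\[
\zeta_t=\exp\big(-\kappa\sqrt{1+(x_{n+1}-t)^2}\big).
\]
From now on, $\zeta$ denotes either the constant $1$ or one of the functions $\zeta_t$. By Lemma \ref{lem:geom},
\begin{equation}\label{eq:zeta}
|\D\zeta|\le\kappa\zeta,\qquad|L\zeta|\le C\kappa\zeta,
\end{equation}
with $C$ independent of $\kappa$. We fix $\kappa$ so small that the terms of order $\kappa$ can be absorbed in the proofs of Lemma \ref{lem:poincare} and Proposition \ref{prop:comp}. The constants involved in these two steps do not depend on $\kappa$. Once $\kappa$ is fixed, we have $\zeta_t\ge c$ on $S_t$, $\sum_t\zeta_t\le C$ and $\int\zeta_t\,d\mu\le C$.

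\begin{lemma}\label{lem:poincare}
For every Lipschitz function $f\ge0$ on $M$ and every $0\le\theta\le a/2$,
\begin{equation}\label{eq:poincare}
c\int\zeta f\,d\mu\le\int\zeta f\,d\beta+\int_{\{\rho<\theta\}}\zeta\,\D f\cdot\D\rho\,d\mu+C\int_{\{\rho\ge\theta\}}\zeta|\D f|\,d\mu .
\end{equation}
If $f=0$ on $\partial M$, then
\begin{equation}\label{eq:sobolev}
\|\zeta f\|_{L^{n/(n-1)}(\mu)}\le C\int\zeta|\D f|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta=1$, \eqref{eq:poincare} follows by inserting \eqref{eq:collar} into \eqref{eq:interior}. In general, we apply this case to $\zeta f$ and absorb the additional term $C\kappa\int\zeta f\,d\mu$. For \eqref{eq:sobolev}, we apply the Michael--Simon inequality to $\zeta f$, and bound the terms of order zero by \eqref{eq:poincare} with $\theta=0$.
\end{proof}

\section{$L^p$ estimates on the gradient}\label{sec:lp}

We estimate the distribution of $w=\log(W/k)$ in two ways. The first estimate is useful for all $\Theta$ in row (IV). For integers $1\le J<J'$, set
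\[
\Sigma(J,J')=\sum_{j=J}^{J'-1}\frac{2^j}{\sqrt{\Theta(2^j)}}.
\]

\begin{proposition}\label{prop:tail}
Let $1\le J<J'$. There is a function $E\ge0$ on $M$, independent of $\zeta$, such that $\eps\int E\,d\mu\le Ce^{-2^J}(\eps\mu(M))^{1/2}$ and
\[
\int_{\{w>2^{J'}\}}\zeta\,d\mu\le C\int_{\{w>2^J\}}\zeta\,d\beta+\frac{C}{\Sigma(J,J')}\int\zeta(1+E)\,d\mu .
\]
\end{proposition}

\begin{proof}
{\bf Step 1. An inequality for functions of $w$.} Let $F\in C^{1,1}(\R)$ satisfy $F\ge0$, $F'\ge0$ and $F''\ge-F'/2$. We write $F,F'$ for $F(w),F'(w)$. We claim that for $0<\theta\le a/2$,
\begin{equation}\label{eq:F}
\int\zeta F\,d\mu\le C\int\zeta F\,d\beta+C\int\zeta\,(\theta V+\theta^{-1})F'\,d\mu .
\end{equation}
By \eqref{eq:key}, we have $LF\ge\frac12F'|\D w|^2-VF'$ a.e. So, for every Lipschitz $\psi\ge0$ vanishing on $\partial M$,
\begin{equation}\label{eq:weak}
\frac12\int\psi F'|\D w|^2\,d\mu+\int\D F\cdot\D\psi\,d\mu\le\int\psi VF'\,d\mu .
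\end{equation}
First take $\psi=\zeta\min\{\rho/\theta,1\}^2$, for which $|\D\psi|^2\le C\theta^{-2}\zeta\psi$. Young's inequality gives
\[
\int_{\{\rho\ge\theta\}}\zeta F'|\D w|^2\,d\mu\le C\int\zeta(V+\theta^{-2})F'\,d\mu .
\]
As $|\D w|\le\theta|\D w|^2+\theta^{-1}$, we infer that
\[
\int_{\{\rho\ge\theta\}}\zeta|\D F|\,d\mu\le C\int\zeta(\theta V+\theta^{-1})F'\,d\mu .
\]
Next take $\psi=\zeta\min\{\rho,\theta\}$ in \eqref{eq:weak}. The term containing $\D\zeta$ is at most $\frac12\psi F'(|\D w|^2+1)$ in absolute value. Hence
\[
\int_{\{\rho<\theta\}}\zeta\,\D F\cdot\D\rho\,d\mu\le\theta\int\zeta(V+1)F'\,d\mu .
\]
Inserting the last two bounds into \eqref{eq:poincare}, we obtain \eqref{eq:F}.

{\bf Step 2. Summation over dyadic levels.} For $J\le j<J'$, put $q=2^j$, $\Lambda=e^4\Theta(q)$ and
\[
\phi_j(s)=\min\{(s-q)^+,\,1,\,e^{q-s/2}\},\qquad F(s)=\frac1q\int_{-\infty}^s\phi_j,\qquad E_j=(V/\Lambda)^{q/2}\phi_j(w).
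\]
Then $F$ is admissible in Step 1. It vanishes on $(-\infty,q]$, it is at most $2$, and it is at least $1/2$ on $[2q,\infty)$. With $\theta=\frac a2\Lambda^{-1/2}$, we have $\theta V+\theta^{-1}\le C\sqrt\Lambda\,(1+(V/\Lambda)^{q/2})$. So \eqref{eq:F} yields
\[
\int_{\{w>2^{J'}\}}\zeta\,d\mu\le C\int_{\{w>2^J\}}\zeta\,d\beta+C\,\frac{\sqrt{\Theta(2^j)}}{2^j}\int\zeta\,(\phi_j(w)+E_j)\,d\mu .
\]
We multiply by $2^j\Theta(2^j)^{-1/2}$ and sum over $j$. Since $\sum_j\phi_j\le C$, we get the stated inequality with $E=\sum_jE_j$. Finally, by \eqref{eq:measures}, the Cauchy--Schwarz inequality and $\|V/\Lambda\|_{L^q}\le e^{-4}$,
\[
\eps\int E_j\,d\mu\le e^q\int_U(V/\Lambda)^{q/2}e^{w/2}\,dx\le e^{-q}\,(\eps\mu(M))^{1/2}.\qedhere
\]
\end{proof}

For the second estimate, we compare $\sigma$ with the solution of a linear problem. Let $\Lambda\ge0$ and $\eta>0$, and let $D\subset M$ be a Borel set such that
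\begin{equation}\label{eq:D}
\mu(D\cap S_t)\le\eta\qquad\text{for all }t\in\mathbb Z.
\end{equation}
By Lemma \ref{lem:geom}, the choice $D=M$, $\eta=C$ is always allowed. Let $\varphi$ solve
\[
L\varphi=(1+\Lambda\one_D)\varphi\ \text{ in }M,\qquad\varphi=1\ \text{ on }\partial M .
\]
Then $\varphi\in W^{2,q}(M)$ for all $q<\infty$, and $0<\varphi\le1$ by the strong maximum principle.

\begin{lemma}\label{lem:harnack}
There is a constant $C_*$ such that $\varphi\ge e^{1-\ell}$ on $M$, where $\ell=C_*\big(1+\eta^{\frac1{2n}}\sqrt\Lambda\big)$.
\end{lemma}

\begin{proof}
The function $v=-\log\varphi$ vanishes on $\partial M$ and solves $Lv=|\D v|^2-1-\Lambda\one_D$. For $l\ge0$, test this equation with $\zeta_t\min\{1,(v-l)^+/\delta\}$, drop the term containing the derivative of the truncation, and let $\delta\to0$. By \eqref{eq:zeta} and Young's inequality,
\[
\int_{\{v>l\}}\zeta_t|\D v|^2\,d\mu\le\int_{\{v>l\}}\zeta_t\,(3+2\Lambda\one_D)\,d\mu .
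\]
Let $y(l)=\sup_t\mu(S_t\cap\{v>l\})\le C$. Then $\int_{\{v>l\}}\zeta_t\,d\mu\le Cy(l)$, and the right-hand side above is at most
\[
Cy(l)+C\Lambda\min\{\eta,y(l)\}\le C\big(1+\Lambda\eta^{\frac1n}\big)\,y(l)^{1-\frac1n}.
\]
Now apply \eqref{eq:sobolev} to $(v-l)^+$, use the Cauchy--Schwarz inequality, and take the supremum over $t$. For $l'>l$, we find
\[
(l'-l)\,y(l')^{1-\frac1n}\le C\big(1+\eta^{\frac1{2n}}\sqrt\Lambda\big)\,y(l)^{1-\frac1{2n}}.
\]
By Stampacchia's lemma, $v\le C(1+\eta^{\frac1{2n}}\sqrt\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:D}, and let $\ell$ be as in Lemma \ref{lem:harnack}. Then, for every $s\in\R$,
\[
\int_{\{w>s+\ell\}}\zeta\,d\mu\le Ce^\ell\bigg(\int_{\{w>s\}}\zeta\,d\beta+\int_{\{w>s\}}\zeta\,(V-\Lambda\one_D)^+e^{s-w}\,d\mu\bigg).
\]
\end{proposition}

\begin{proof}
Let $f=(\varphi-e^s\sigma)^+$ and $R=(V-\Lambda\one_D)^+e^{s-w}\one_{\{w>s\}}$. Since $e^s\sigma=e^{s-w}$, we have $f\le\one_{\{w>s\}}$. By Lemma \ref{lem:harnack}, $f\ge e^{-\ell}$ on $\{w>s+\ell\}$. So it is enough to prove
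\begin{equation}\label{eq:L1}
\int\zeta f\,d\mu\le C\int\zeta f\,d\beta+C\int\zeta R\,d\mu .
\end{equation}
On $\{f>0\}$, \eqref{eq:key} gives
\[
L(\varphi-e^s\sigma)\ge\varphi+(\Lambda\one_D-V)e^s\sigma\ge f-R.
\]
By Kato's inequality, $Lf\ge f-R$ weakly in $M$. Let $\hat\rho=\min\{\rho,a\}$, which vanishes on $\partial M$. Integrating by parts and using \eqref{eq:zeta}, we get
\begin{align*}
\int\D(\zeta f)\cdot\D\hat\rho\,d\mu&=\int\D f\cdot\D(\zeta\hat\rho)\,d\mu+\int f\,(2\D\zeta\cdot\D\hat\rho+\hat\rho L\zeta)\,d\mu\\
&\le\int\zeta\hat\rho\,(R-f)\,d\mu+C\kappa\int\zeta f\,d\mu .
\end{align*}
Together with \eqref{eq:collar} applied to $\zeta f$, this yields
\[
\int\big(K^{-1}\one_{\{\rho<a\}}+\hat\rho\big)\zeta f\,d\mu\le\int\zeta f\,d\beta+a\int\zeta R\,d\mu+C\kappa\int\zeta f\,d\mu .
\]
The coefficient on the left is at least $\min\{1/K,a\}$. Since $\kappa$ is small, \eqref{eq:L1} follows.
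\end{proof}

We can now prove the a priori estimates. Set
\[
m(s)=\eps\mu(\{w>s\})=\int_{\{w>s\}}\frac Wk\,dx,\qquad b(s)=\eps\beta(\{w>s\}).
\]

\begin{theorem}\label{thm:apriori}
For all integers $1\le J<J'$,
\begin{equation}\label{eq:equi}
m(2^{J'})\le C\int_{\partial U}\min\{W_\tau,e^{-2^J}W_\tau^2\}\,d\Hd^{n-1}+\frac{C}{\Sigma(J,J')}\Big(1+\int_{\partial U}W_\tau\,d\Hd^{n-1}\Big).
\end{equation}
Moreover, let $1<p\le2$ and $I=\int_{\partial U}W_\tau^p\,d\Hd^{n-1}$.
\begin{itemize}
\item[(I)] If $\Theta$ is bounded, then $\int_UW^p\,dx\le C'I$, where $C'$ depends in addition on $\sup\Theta$.
\item[(II)] If $\Theta(q)=o(q^2)$, then $\int_UW^r\,dx\le C'$ for every $r\in(1,p)$.
\item[(III)] If $\Theta(q)\le Aq^2$ for all $q\ge1$, then $\int_UW^r\,dx\le C'$ for some $r>1$, which depends only on $p$, $A$ and the structural constants.
\end{itemize}
In {\rm(II)} and {\rm(III)}, $C'$ depends in addition on $p$, $r$, $\Theta$ and an upper bound for $I$.
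\end{theorem}

\begin{proof}
On $\partial U\cap\{w>s\}$ we have $W\ge\max\{W_\tau,e^s\}$. So \eqref{eq:measures} gives
\begin{equation}\label{eq:b}
b(s)\le C\int_{\partial U}\min\{W_\tau,e^{-s}W_\tau^2\}\,d\Hd^{n-1}\le Ce^{-(p-1)s}I .
\end{equation}
Taking $f=\zeta=1$ in \eqref{eq:poincare}, we also get
\begin{equation}\label{eq:mass}
\eps\mu(M)\le C\eps\beta(\partial M)\le C\int_{\partial U}W_\tau\,d\Hd^{n-1}.
\end{equation}
Now \eqref{eq:equi} follows from Proposition \ref{prop:tail} with $\zeta=1$. For the other statements, we use the identity
\begin{equation}\label{eq:cake}
\int_U(W/k)^r\,dx=(r-1)\int_\R e^{(r-1)s}m(s)\,ds,\qquad r>1.
\end{equation}

{\bf Case (I).} Apply Proposition \ref{prop:comp} with $\zeta=1$, $D=M$ and $\Lambda=\sup\Theta\ge\max V$. It gives $m(s+\ell)\le Ce^\ell b(s)$ for all $s\in\R$. By \eqref{eq:cake}, \eqref{eq:measures} and $p\le2$,
\[
\int_UW^p\,dx\le C'\eps\int e^{(p-1)w}\,d\beta\le C'\int_{\partial U}W^{p-2}W_\tau^2\,d\Hd^{n-1}\le C'I .
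\]

{\bf Case (II).} For $s\ge1$, take $\Lambda=e^3\Theta(s)$. Then
\begin{equation}\label{eq:error}
\eps\int(V-\Lambda)^+e^{s-w}\,d\mu=e^s\int_U(V-\Lambda)^+dx\le e^s\Lambda\int_U(V/\Lambda)^s\,dx\le\Lambda e^{-2s}.
\end{equation}
Proposition \ref{prop:comp} with $\zeta=1$ and $D=M$ gives $m(s+\ell)\le C'e^\ell e^{-(p-1)s}$, where $\ell\le C\sqrt{\Theta(s)}=o(s)$. Hence, for each $\delta>0$ and all large $s$, we have $m((1+\delta)s)\le C'e^{-(p-1-\delta)s}$. We conclude by \eqref{eq:mass} and \eqref{eq:cake}.

{\bf Case (III).} Again take $\Lambda=e^3\Theta(s)\le e^3As^2$. Fix $\eta>0$ so small that the number $\ell$ in Lemma \ref{lem:harnack} satisfies $\ell\le C_*+(p-1)s/2$ for all $s\ge1$.

We have $\Sigma(J,J+i)\ge iA^{-1/2}$. So, by Proposition \ref{prop:tail} with $\zeta=\zeta_t$, we can fix an integer $i\ge1$ such that for all $J\ge1$, $s=2^{J+i}$ and $t\in\mathbb Z$,
\[
\mu(S_t\cap\{w>s\})\le\frac\eta2+CB_t,\qquad B_t:=\int_{\{w>2^J\}}\zeta_t\,d\beta+\int\zeta_tE\,d\mu .
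\]
By \eqref{eq:b} and the bound on $E$, we have $\eps\sum_tB_t\le C'e^{-(p-1)2^J}$. Call $t$ and $S_t$ \emph{bad} if $\mu(S_t\cap\{w>s\})>\eta$. Then there are at most $C'\eps^{-1}e^{-(p-1)2^J}$ bad integers.

Let $D$ be the set $\{w>s\}$ with the bad slabs removed, so that \eqref{eq:D} holds. Let $\mathcal T$ be the set of integers at distance greater than $s/\kappa$ from every bad integer. Since $\mu(S_t)\le C$,
\[
\eps\sum_{t\notin\mathcal T}\mu(S_t)\le C's\,e^{-(p-1)2^J}.
\]
The function $\sum_{t\in\mathcal T}\zeta_t$ is at most $C$ everywhere, at least $c$ on $\bigcup_{t\in\mathcal T}S_t$, and at most $Ce^{-s}$ on the bad slabs. On $\{w>s\}$, we have $(V-\Lambda\one_D)^+=(V-\Lambda)^+$ outside the bad slabs, and $(V-\Lambda\one_D)^+\le(V-\Lambda)^++\Lambda$ on them. We sum Proposition \ref{prop:comp} over $\zeta=\zeta_t$, $t\in\mathcal T$, and use \eqref{eq:b}, \eqref{eq:mass} and \eqref{eq:error}. This gives
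\[
m(s+\ell)\le C's\,e^{-(p-1)2^{-i}s}+C'e^\ell\big(e^{-(p-1)s}+s^2e^{-s}\big).
\]
Hence $m(2s)\le C'e^{-\gamma s}$ for all large $s\in2^{\mathbb N}$, with $\gamma=2^{-i-1}(p-1)$. As $m$ is nonincreasing, $m(s)\le C'e^{-\gamma s/4}$ for all large $s$. By \eqref{eq:mass} and \eqref{eq:cake}, any $r\in(1,1+\gamma/4)$ has the required property.
\end{proof}

The same estimates give the solvability of the regularised problem.

\begin{proposition}\label{prop:exist}
Problem \eqref{eq:reg} has a solution $u\in C^\infty(\overline U)$. It satisfies $|u-G|\le B\rho$, where $B$ depends only on $n,K,a$ and an upper bound for $\|G\|_{C^2}$.
\end{proposition}

\begin{proof}
The equation reads $Qu=0$, where $Qv=\Delta v-D^2v(\xi,\xi)+\nabla h\cdot\nabla v$ and $\xi=\nabla v/\sqrt{\eps^2+|\nabla v|^2}$. For $v=G\pm B\rho$, on $\{\rho\le a\}$ we have
\[
\pm Qv\le C\|G\|_{C^2}+B\Big(\mathcal E_\xi[\rho]+2\nabla h\cdot\big(\nabla\rho-(\nabla\rho\cdot\xi)\xi\big)\Big).
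\]
As $B\to\infty$, $\xi$ converges uniformly to $\pm\nabla\rho/|\nabla\rho|$ on this set. So $\pm Qv<0$ there for large $B$, by (A2). Any solution satisfies $|u|\le\max|G|$. If in addition $Ba\ge2\max|G|$, the comparison principle gives $|u-G|\le B\rho$ in $U$. This bounds $|\nabla u|$ on $\partial U$. Proposition \ref{prop:comp} with $\zeta=1$, $D=M$, $\Lambda=\max V$ and $s=\max_{\partial M}w$ then bounds $|\nabla u|$ in $U$.

These bounds are uniform for the data $tG$, $0\le t\le1$. The global H\"older estimate for the gradient and the Schauder estimates \cite[Chapters 6 and 13]{GT} turn them into uniform $C^{2,\alpha}(\overline U)$ bounds. The linearisation of $Q$ has no term of order zero, so the Dirichlet problem for it is uniquely solvable. The method of continuity, starting from $u=0$ at $t=0$, gives a solution, which is smooth up to the boundary.
\end{proof}

\section{Applications to the weighted least gradient problem}\label{sec:appl}

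We return to the domain $\Omega$ and the weight $k$ of Section \ref{sec:prel}. Since $k$ is not $C^{1,1}$ and $g$ may be discontinuous, the uniqueness theorem of \cite{JMN} is not available. We deduce uniqueness from the regularity estimate instead.

\begin{theorem}\label{thm:W11}
Suppose that $\Omega$ is uniformly $k$-mean convex and that \eqref{eq:V} holds with
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dq}{\sqrt{\Theta(q)}}=\infty .
\end{equation}
Then, for every $g\in W^{1,1}(\partial\Omega)$, the functional $\mathcal F_k$ has exactly one minimiser $u$. It belongs to $W^{1,1}(\Omega)$ and has trace $g$. In particular, $u$ is the unique solution of Problem \eqref{eq:wlgp}.
\end{theorem}

\begin{proof}
{\bf Step 1. Existence of a Sobolev solution.} Take $U_j,k_j,G_j,G$ from Lemma \ref{lem:approx}. Let $u_j$ solve \eqref{eq:reg} in $U_j$ with weight $k_j$, datum $G_j$ and $\eps=1/j$. Extend $u_j$ by $G_j$ to $\Omega$.

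Since $\Theta$ is monotone, \eqref{eq:osgood} implies that $\Sigma(J,J')\to\infty$ as $J'\to\infty$, for each $J$. In \eqref{eq:equi}, we first choose $J$ large, using the equi-integrability of $|\nabla_\tau G_j|$, and then choose $J'$ large. This shows that the gradients $\nabla u_j$ are equi-integrable in $\Omega$. By the Dunford--Pettis theorem, a subsequence converges weakly in $W^{1,1}(\Omega)$ to some $u\in G+W^{1,1}_0(\Omega)$. Moreover,
\begin{equation}\label{eq:modulus}
\int_A|\nabla u|\,dx\le\varpi(|A|)\qquad\text{for all Borel sets }A\subset\Omega.
\end{equation}
Here $\varpi$ is continuous, bounded and nondecreasing, and $\varpi(0)=0$. It depends only on $g,\Theta,\Omega,\delta_0,c_0,K_0$ and an upper bound for $\|k\|_{W^{1,\infty}}$.

By convexity, $u_j$ minimises $\int_{U_j}k_j\sqrt{j^{-2}+|\nabla v|^2}\,dx$ among functions with the same boundary values. So, for $\phi\in C_c^\infty(\Omega)$ and large $j$,
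\[
\int_{U_j}k_j|\nabla u_j|\,dx\le\int_{U_j}k_j\big(j^{-1}+|\nabla(G_j+\phi)|\big)\,dx .
\]
Passing to the limit and using \eqref{eq:relax}, we see that $u$ minimises $\mathcal F_k$.

{\bf Step 2. All minimisers are Sobolev.} Let $v$ be any minimiser of $\mathcal F_k$. Given $\psi\in C_c^\infty(\R^n,[0,1])$, consider the weight $\tilde k=k(2-\theta\psi)$. If $\theta>0$ is small enough, depending on $\psi$, then
\[
\tilde k\ge1,\qquad\|\tilde k\|_{W^{1,\infty}}\le3\|k\|_{W^{1,\infty}},\qquad\Delta\tilde k\le2V+1,
\]
and Definition \ref{def:mc} holds for $\tilde k$ with $c_0/2$ in place of $c_0$. By Step 1, $\mathcal F_{\tilde k}$ has a minimiser $\tilde u\in G+W^{1,1}_0(\Omega)$ which satisfies \eqref{eq:modulus} with a modulus $\tilde\varpi$ independent of $\psi$. Its minimality reads
\[
2\mathcal F_k(\tilde u)-\theta\int\psi\,dm_{\tilde u}\le2\mathcal F_k(v)-\theta\int\psi\,dm_v .
\]
Since $\mathcal F_k(v)\le\mathcal F_k(\tilde u)$, it follows that
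\[
\int\psi\,dm_v\le\int_\Omega\psi k|\nabla\tilde u|\,dx\le C\tilde\varpi(|\operatorname{spt}\psi|).
\]
We let $\psi$ approach the characteristic function of a compact set, and use the inner regularity of $m_v$. We get
\begin{equation}\label{eq:all}
m_v(A)\le C\tilde\varpi(|A|)\qquad\text{for all Borel sets }A\subset\overline\Omega .
\end{equation}
In particular, $v\in W^{1,1}(\Omega)$, and $m_v(\partial\Omega)=0$ shows that $v$ has trace $g$.

{\bf Step 3. Uniqueness.} Let $u_1,u_2$ be two minimisers. Their minimum and maximum are minimisers too, so we may assume $u_1\le u_2$. The function $v=(u_1+u_2)/2$ is also a minimiser. By the equality case of the triangle inequality, $\nabla u_i=a_i\mathbf e$ with $a_i\ge0$ and a common measurable unit vector field $\mathbf e$.

For $t\in\R$ and $0<\delta<1$, put
\[
f=\min\{u_2-u_1,1\},\qquad T(s)=\min\{1,(s-t)^+/\delta\},\qquad\phi=T(v)f\in W^{1,1}_0(\Omega).
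\]
Then $\nabla\phi=a_\phi\mathbf e$, where
\[
a_\phi=T(v)\one_{\{u_2-u_1<1\}}(a_2-a_1)+T'(v)f|\nabla v| .
\]
Since $|a_\phi|\le(2+\delta^{-1})|\nabla v|$, we have $\mathcal F_k(v\pm\theta\phi)=\mathcal F_k(v)\pm\theta\int_\Omega ka_\phi\,dx$ for small $\theta$. Hence $\int_\Omega ka_\phi\,dx=0$. On the other hand, $a_1+a_\phi\ge T'(v)f|\nabla v|\ge0$. So $\mathcal F_k(u_1+\phi)=\mathcal F_k(u_1)$, and $u_1+\phi$ is a minimiser. Applying \eqref{eq:all} to it, we get
\[
\frac1\delta\int_{\{t<v<t+\delta\}}f|\nabla v|\,dx\le C\tilde\varpi\big(|\{t<v<t+\delta\}|\big).
\]
The right-hand side is bounded, and it tends to $0$ as $\delta\to0$ for every $t$. We integrate over $t\in(-R,R)$ and let $\delta\to0$. By Fubini's theorem and dominated convergence, $\int_{\{|v|<R-1\}}f|\nabla v|\,dx=0$ for every $R$. Thus $a_1=a_2=0$ a.e.\ on $\{f>0\}$. It follows that $\nabla f=0$ a.e.\ in $\Omega$, and since $f$ has zero trace, $u_1=u_2$.
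\end{proof}

Note that \eqref{eq:osgood} holds whenever $\Theta(q)=O(q^2)$. So Theorem \ref{thm:W11} applies in each case of the next result.

\begin{theorem}\label{thm:W1p}
Suppose that $\Omega$ is uniformly $k$-mean convex, that \eqref{eq:V} holds, and that $g\in W^{1,p}(\partial\Omega)$ with $1<p\le2$. In each of the following cases, Problem \eqref{eq:wlgp} has a unique solution $u$.
\begin{itemize}
\item[(I)] If $\Theta$ is bounded, then $u\in W^{1,p}(\Omega)$ and $\|\nabla u\|_{L^p(\Omega)}\le C\|\nabla_\tau g\|_{L^p(\partial\Omega)}$, with $C$ independent of $g$.
\item[(II)] If $\Theta(q)=o(q^2)$, then $u\in W^{1,r}(\Omega)$ for every $r\in[1,p)$.
\item[(III)] If $\Theta(q)=O(q^2)$, then $u\in W^{1,r}(\Omega)$ for some $r>1$ independent of $g$.
\end{itemize}
\end{theorem}

\begin{proof}
Carry out Step 1 of the previous proof with the data $G_j$ given by Lemma \ref{lem:approx} for the exponent $p$. Then $\limsup_j\int_{\partial U_j}W_\tau^p\,d\Hd^{n-1}\le C\|\nabla_\tau g\|_{L^p(\partial\Omega)}^p$. The bounds of Theorem \ref{thm:apriori} for $u_j$ pass to the weak limit $u$ by lower semicontinuity.
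\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

We now show that the thresholds cannot be improved, even if we impose a two-sided bound on all second derivatives of $k$.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge2$, and let $\Theta:[1,\infty)\to[1,\infty)$ be nondecreasing. In each case below, there is a positive weight $k\in C^1(\overline\Omega)$ for which $\Omega$ is uniformly $k$-mean convex, $\|D^2k\|_{L^q}+\|\Delta k\|_{L^q}\le\Theta(q)$ for all $q\ge1$, and the stated property holds.
\begin{itemize}
\item[(I)] If $\Theta$ is unbounded, then for each $p\in(1,2]$ there is $g\in W^{1,p}(\partial\Omega)$ with no solution in $W^{1,p}(\Omega)$.
\item[(II)] If $\liminf_{q\to\infty}\Theta(q)/q^2>0$, then for each $p\in(1,2]$ there are $r\in(1,p)$ and $g\in W^{1,p}(\partial\Omega)$ with no solution in $W^{1,r}(\Omega)$.
\item[(III)] If $\Theta(q)/q^2\to\infty$, then for $g=x_n$ there is no solution in $W^{1,r}(\Omega)$ for any $r>1$.
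\item[(IV)] If \eqref{eq:osgood} fails, then for $g=x_n$ there are infinitely many solutions, and none is in $W^{1,1}(\Omega)$.
\end{itemize}
\end{theorem}

We first describe the weights. Write $x=(x',x_n)$, and for $0<s\le1$ let
\[
\omega(s)=\inf_{q\ge1}\Theta(q)\,s^{-\frac1{2q}} .
\]
This function is nonincreasing, and $1\le\omega(s)\le\Theta(1)s^{-1/2}$. Let $\Phi\in C^1([-1,1])$ be the even function with $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\omega(|s|)$. For $0<s\le1$,
\begin{equation}\label{eq:Phi}
\tfrac12s^2\omega(s)\le\Phi(s)\le s\Phi'(s)\le\Phi'(s)^2 .
\end{equation}
We take
\[
k(x)=e^{\Phi(x_n)}+\Xi(x),
\]
where $\Xi\ge0$ is smooth, radial and supported in the open ball $B_{1/8}$. In cases (I)--(III) we take $\Xi=0$. Since $\omega(|x_n|)^q\le\Theta(q)^q|x_n|^{-1/2}$, we have $\|D^2k\|_{L^q}\le C\Theta(q)$. The constant can be removed by multiplying $k$ by a small number, which does not change the solutions. Near $\partial\Omega$, we have $D^2d\le0$ and
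\[
\Delta d+\nabla h\cdot\nabla d=-\frac{n-1+x_n\Phi'(x_n)}{|x|}\le-1 .
\]
So $\Omega$ is uniformly $k$-mean convex.

The next lemma shows that the level sets of a solution are pushed towards $\{x_n=0\}$ over the annulus $\mathcal R=\{1/4<|x'|<1/2\}$.

\begin{lemma}\label{lem:barrier}
There is $\alpha=\alpha(n)>0$ with the following property. Let $0<t\le1/8$, and assume that $\operatorname{spt}\Xi\subset B_t$. Let $t_*$ be the smallest number in $[0,t]$ such that $\int_{t_*}^t\Phi(s)^{-1/2}ds\le\alpha$. Let $u$ solve \eqref{eq:wlgp} with $g=\gamma(x_n)$, where $\gamma$ is odd, continuous and increasing. Then
\[
u\ge\gamma(t)\quad\text{a.e. in }\Omega\cap\big(\{x_n>t\}\cup\{x'\in\mathcal R,\ x_n>t_*\}\big),
\]
and $u\le-\gamma(t)$ a.e.\ in the reflection of this set across $\{x_n=0\}$.
\end{lemma}

\begin{proof}
Let $Y:(-\infty,0]\to[0,t]$ solve $Y'=\sqrt{\Phi(Y)}$ with $Y(0)=t$, continued by zero if it reaches zero. Then $Y\in C^2$ and $Y(-\alpha)=t_*$. We have $Y''=\Phi'(Y)/2$, and $Y'\le\Phi'(Y)$ by \eqref{eq:Phi}. Fix a smooth function $\vartheta(x')$ with values in $[0,1]$, equal to $1$ on $\mathcal R$ and to $0$ outside $\{1/8<|x'|<3/4\}$. Put
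\[
\psi(x')=Y(-\alpha\vartheta(x')),\qquad\nu=\frac{(-\nabla\psi,1)}{\sqrt{1+|\nabla\psi|^2}},\qquad O=\Omega\cap\{x_n>\psi(x')\}.
\]
Then $0\le\psi\le t$ and $\psi=t_*$ on $\mathcal R$. The set $O$ is Lipschitz, and $k=e^{\Phi(x_n)}$ on $\overline O$. For $\alpha\le1$, we have $|D^2\psi|\le C(n)\alpha\Phi'(\psi)$. Since $\Phi'$ is strictly increasing, for $\alpha$ small we get
\[
\dv(k\nu)\ge k\nu_n\big(\Phi'(x_n)-C(n)\alpha\Phi'(\psi)\big)>0\qquad\text{in }O.
\]

Let $f=(\gamma(t)-u)^+$ in $O$, and let $S=\Omega\cap\partial O$. On $\partial\Omega\cap\partial O$ we have $x_n\ge t$, so $f$ has zero trace there. Hence $u+f\one_O$ is a competitor in \eqref{eq:wlgp}. In $O$, we have $|D(u+f)|=|Du|-|Df|$. On $S$, the size of the jump increases by at most the trace of $f$. So the minimality of $u$ gives $\int_Ok|Df|\le\int_Skf\,d\Hd^{n-1}$. By the Gauss--Green formula,
\[
\int_Of\dv(k\nu)\,dx=-\int_Ok\nu\cdot Df-\int_Skf\,d\Hd^{n-1}\le0 .
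\]
Therefore $f=0$ in $O$. The second statement follows by applying the first to the solution $-u(x',-x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:Phi}, we have $\sqrt{\Phi(s)}\ge s\sqrt{\omega(t)/2}$ for $0<s\le t$. Hence
\begin{equation}\label{eq:tstar}
t_*\le t\exp\big(-\alpha\sqrt{\omega(t)/2}\big).
\end{equation}
Suppose that a solution $u$ belongs to $W^{1,r}(\Omega)$ for some $r\ge1$. Then $u$ is absolutely continuous on a.e.\ vertical line. By Lemma \ref{lem:barrier}, it increases by at least $2\gamma(t)$ between $x_n=-t_*$ and $x_n=t_*$, for a.e.\ $x'\in\mathcal R$. So $t_*>0$, and H\"older's inequality gives
\begin{equation}\label{eq:lower}
\int_\Omega|\nabla u|^r\,dx\ge c\,\gamma(t)^r\,t_*^{1-r},
\end{equation}
with $c>0$ independent of $t$. In cases (I)--(III), we may therefore assume that $t_*>0$ for all $t$, and it suffices to make the right-hand side unbounded. Note that $\gamma(x_n)\in W^{1,p}(\partial\Omega)$ if $\gamma\in W^{1,p}(-1,1)$ and $\gamma'$ is bounded away from the origin. We write $y=\log(1/t)$, so that $\omega(t)=\inf_q\Theta(q)e^{y/(2q)}$.

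{\bf Case (I).} For every $q_0\ge1$, we have $\omega(t)\ge\min\{\Theta(q_0),e^{y/(2q_0)}\}$. So $\omega(t)\to\infty$ as $t\to0$, and $t/t_*\to\infty$ by \eqref{eq:tstar}. Choose $t_i\downarrow0$ with $(t_i/(t_i)_*)^{p-1}\ge4^{ip}$. Define $\gamma$ by $\gamma(0)=0$ and
\[
\gamma'=1+\sum_{i\ge1}2^{-i}t_i^{-1/p}\one_{(-t_i,t_i)}\in L^p(-1,1).
\]
Then $\gamma(t_i)\ge2^{-i}t_i^{1-1/p}$, and so $\gamma(t_i)^p(t_i)_*^{1-p}\ge2^{ip}$.

{\bf Case (II).} Here $\Theta(q)\ge cq^2$ for all $q$. Since $e^{y/(2q)}\ge y^2/(8q^2)$, we get $\omega(t)\ge cy^2/8$. So $t_*\le t^{1+\delta}$ for some $\delta>0$. Take $\gamma(t)=|t|^{\lambda}\operatorname{sgn}t$ with $1-1/p<\lambda<(1+\delta)(1-1/p)$. Then $\gamma\in W^{1,p}(-1,1)$ and $\gamma(t)^rt_*^{1-r}\ge t^{\lambda r-(1+\delta)(r-1)}$. The exponent is negative for $r=p$, and hence for some $r<p$.

{\bf Case (III).} Given $A>0$, choose $q_0$ such that $\Theta(q)\ge Aq^2$ for $q\ge q_0$. Then $\omega(t)\ge\min\{Ay^2/8,e^{y/(2q_0)}\}$. Thus $\omega(t)/y^2\to\infty$, and $t_*$ tends to zero faster than any power of $t$. With $\gamma(t)=t$, the right-hand side of \eqref{eq:lower} is unbounded for every $r>1$.

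{\bf Case (IV).} Splitting the range of $q$ into the intervals $[2^j,2^{j+1}]$, we find
\[
\int_0^1\frac{ds}{s\sqrt{\omega(s)}}=\int_0^\infty\sup_{q\ge1}\frac{e^{-y/(4q)}}{\sqrt{\Theta(q)}}\,dy\le\sum_{j\ge0}\frac{2^{j+3}}{\sqrt{\Theta(2^j)}}<\infty .
\]
By \eqref{eq:Phi}, we can fix $t\in(0,1/8]$ with $t_*=0$. Choose $\Xi$, supported in $B_t$, so large that
\begin{equation}\label{eq:hill}
\int_{B_t\cap\{x_n=0\}}k\,d\Hd^{n-1}>\int_{\partial B_t\cap\{x_n>0\}}k\,d\Hd^{n-1}.
\end{equation}
Let $g=x_n$. Since $t_*=0$, no solution belongs to $W^{1,1}(\Omega)$.

A solution does exist. Indeed, construct $u_j$ as in Step 1 of the proof of Theorem \ref{thm:W11}, but with $G_j=x_n$. This sequence is bounded in $BV(\Omega)$ by minimality, and $|u_j-x_n|\le Cd$ by Proposition \ref{prop:exist}. So a subsequence converges in $L^1(\Omega)$ to a function with trace $g$. The limit is a solution by lower semicontinuity and \eqref{eq:relax}.

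Suppose that the solution $u$ is unique. Then it is odd in $x_n$. Let $T=\max\{-t,\min\{u,t\}\}$ and $Q=\{|x'|<3/8,\ |x_n|<1/2\}\Subset\Omega$. By Lemma \ref{lem:barrier}, $T=t\operatorname{sgn}x_n$ near $\partial Q$. By the coarea formula, $|Du|=|DT|+|D(u-T)|$. If $T'\in BV(\Omega)$ agrees with $T$ outside a compact subset of $Q$, we may compare $u$ with $u-T+T'$. This shows that $T$ is the unique minimiser of $\int_Qk|DT'|$ among such functions.

For $|s|<t$, let $T_s=t(2\cdot\one_{\{T>s\}}-1)$ in $Q$ and $T_s=T$ outside $Q$. For a.e.\ $s$ this is an admissible function, and the average of $\int_Qk|DT_s|$ over $s\in(-t,t)$ equals $\int_Qk|DT|$. By uniqueness, $T=T_s$ for a.e.\ $s$, so $|T|=t$ a.e.\ in $Q$. Being odd in $x_n$, the function $T$ therefore jumps by $2t$ across the whole disc $Q\cap\{x_n=0\}$. By \eqref{eq:hill}, the function equal to $t$ on $(Q\cap\{x_n>0\})\setminus B_t$ and to $-t$ in the rest of $Q$ has strictly smaller energy, a contradiction. So there are at least two solutions, and by convexity there are infinitely many.
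\end{proof}

\begin{remark}\rm
The bound $p\le2$ in Theorem \ref{thm:W1p}(I) cannot be increased, already for $n=2$ and $k\equiv1$, by the example in \cite[Section 4]{DS}. The connectedness of $\partial\Omega$ cannot be dropped either, as the following variant of an example in \cite{JMN} shows. Let $\Omega=\{1<|x|<3\}$ and $k=|x|^{1-n}e^{(|x|-2)^2}$. The weight is smooth on $\overline\Omega$, and $\Omega$ is uniformly $k$-mean convex. Let $g=0$ on the inner sphere and $g=1$ on the outer sphere. The field $z=x/|x|^n$ is divergence free, and $|z|\le k$ with equality only on $\{|x|=2\}$. Hence the only solution is $\one_{\{|x|>2\}}$, which is not in $W^{1,1}(\Omega)$.
\end{remark}

\end{document}
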